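\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Instability beyond polynomial growth]
{Instability of set recurrence and Green's function beyond polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini and Revelle asked whether the groups on which Green's function
changes its order of magnitude with the generating measure are those of
exponential growth, or perhaps those of super-polynomial growth. We prove that
a finitely generated elementary amenable or linear group admits instability of
Green's function, or of set recurrence, exactly when it is not virtually
nilpotent. The same holds for every direct product of two infinite finitely
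generated groups. In particular, some torsion groups of intermediate growth
admit both instabilities, so the characterization by exponential growth is
false. We also prove both instabilities for every group that has neither the
Liouville property nor Kazhdan's property (T).
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group. Call a probability measure $\mu$ on
$\Gamma$ \emph{admissible} if it is symmetric and its support is a finite
generating set. The $\mu$-walk starts at the identity $e$ and moves from $x$ to
$xs$ with probability $\mu(s)$. Its Green's function is
$G_\mu(x,y)=\sum_n\mu^n(x^{-1}y)$, where $\mu^n$ is the convolution power. The
measure has the Liouville property if every bounded $\mu$-harmonic function is
constant. Some features of the walk, such as transience, are the same for all
admissible measures. Which groups have the finer property that the size of
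Green's function, and the family of sets that the walk keeps visiting, are also
the same?

A set $S\subset\Gamma$ is $\mu$-recurrent if the $\mu$-walk almost surely visits
it infinitely often, and $\mu$-transient if it almost surely does not. Following
\cite{BR}, we say that $\Gamma$ admits \emph{instability of recurrence} if some
set is $\nu$-recurrent and $\mu$-transient for admissible $\mu$ and $\nu$. It
admits \emph{instability of Green's function} if it is transient and
$G_\mu(e,x_n)/G_\nu(e,x_n)\to0$ for some admissible $\mu,\nu$ and some sequence
$\{x_n\}$. The first property implies the second (Lemma \ref{green}). Virtually
nilpotent groups have neither: if the degree of growth is $d\le2$ then every
walk is recurrent, and if $d\geq3$ then $G_\mu(e,x)\asymp(1+|x|)^{2-d}$ for every
admissible $\mu$ \cite{HSC}.

Instability of recurrence on the free group underlies the construction by Lyons
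\cite{Lyons} of quasi-isometric graphs of which only one is Liouville; see also
\cite{BS}. Whether the Liouville property of a group can depend on the
admissible measure is a well-known problem, on which \cite{Gou} reports recent
progress. Benjamini and Revelle \cite{BR} showed that both instabilities can
occur in the presence of the Liouville property. Their examples are the wreath
products $H\wr\Z^d$, and the groups $\Z^m\ltimes\Z^d$ of exponential growth in
which the action has positive eigenvalues. They asked whether these algebraic
restrictions are needed, whether instability of Green's function is equivalent
to exponential or perhaps to super-polynomial growth, and whether torsion groups
behave differently. We know of no later progress on these questions.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group which is elementary amenable, or
linear over some field. The following are equivalent:
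\begin{enumerate}
\item $\Gamma$ admits instability of recurrence;
\item $\Gamma$ admits instability of Green's function;
\item $\Gamma$ has exponential volume growth.
\end{enumerate}
When they hold, every admissible $\mu$ has a transient set which is recurrent
for some other admissible measure.
\end{theorem}

This includes all polycyclic groups, and indeed all solvable groups. It follows
from two results that apply well beyond these classes.

\begin{theorem}\label{solv}
Suppose that a finitely generated group $\Gamma$ has a virtually solvable
quotient $Q$, and that either $Q$ is not virtually nilpotent or the kernel of
$\Gamma\to Q$ is not finitely generated. Then for every admissible $\mu$ there
are an admissible $\nu$ and a set that is $\nu$-recurrent and $\mu$-transient.
\end{theorem}

\begin{theorem}\label{nonliou}
Let $\mu$ be an admissible measure on $\Gamma$ without the Liouville property.
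Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\Gamma$ does not have property (T);
\item[(b)] $\Gamma$ is linear and not virtually solvable;
\item[(c)] $\Gamma$ acts on a Gromov hyperbolic space with two independent
loxodromic elements.
\end{itemize}
Then there are an admissible $\nu$ and a set that is $\nu$-recurrent and
$\mu$-transient.
\end{theorem}

The hypothesis on $\mu$ is automatic for non-amenable groups, and so in cases
(b) and (c). Case (a) is the main one. It covers every non-amenable group
without property (T) and every amenable group that is not Liouville, and it
needs no element of infinite order.

Together these theorems cover every wreath product $H\wr K$ of finitely
generated groups with $H$ non-trivial and $K$ infinite. If $K$ is recurrent then
it is virtually abelian, and Theorem \ref{solv} applies. If $K$ is transient then
$H\wr K$ is not Liouville \cite{KV} and does not have property (T)
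\cite[Section 2.8]{BHV}.

For direct products the answer needs no further hypothesis, and the dividing
line is polynomial growth.

\begin{theorem}\label{product}
Let $\Gamma_1$ and $\Gamma_2$ be infinite finitely generated groups. Then
$\Gamma_1\times\Gamma_2$ admits instability of recurrence, or of Green's function,
if and only if it is not virtually nilpotent.
\end{theorem}

Thus an arbitrary finitely generated group $\Gamma$ has super-polynomial growth
if and only if $\Gamma\times\Z$ admits these instabilities. Taking both factors
to be the first Grigorchuk group \cite{Gri} gives a torsion group of
intermediate growth that admits both. This disproves the characterization by
exponential growth. The characterization by super-polynomial growth agrees with
everything proved here, but we do not establish it for all groups. Section 3
describes the cases that remain.

The set used for Theorem \ref{solv} is an abstract version of the one in
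\cite{BR}. The reduction of solvable groups to affine groups is due to Groves
and Breuillard \cite{Gro,Bre}, and was applied to harmonic functions in
\cite{MY}. For Theorem \ref{nonliou}(a) we combine the limit theorem of Erschler
and Ozawa for harmonic cocycles \cite{EO} with random sampling in the manner of
Maurey's empirical method \cite{Pis}. Cases (b) and (c) play a large drift
against a bounded entropy, as Kaimanovich and Le Prince \cite{KL} did to produce
singular harmonic measures. For Theorem \ref{product} we measure time by exits
from balls of the Green metric of \cite{BB}.

\section{Proofs}

We first collect some general facts. We then prove Theorem \ref{nonliou}, which
is the quickest, followed by Theorems \ref{solv}, \ref{main} and \ref{product}.

Adding a holding probability multiplies Green's function by a constant and does
not change the sets visited, so we assume that admissible measures charge $e$.
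The $\mu$-walk and the $\nu$-walk are denoted by $X_n$ and $Y_n$, and $F_\mu(A)$
is the probability that the $\mu$-walk ever visits $A$. We use the following
bounds of Varopoulos \cite[Corollary 14.5]{Woe}. If $\Gamma$ has exponential
growth, then
\begin{equation}\label{expker}
\sup_x\mu^n(x)\le Ce^{-cn^{1/3}}.
\end{equation}
If $\Gamma$ is not virtually nilpotent, then by Gromov's theorem \cite{Grom,DW}
its growth dominates every polynomial, and
\begin{equation}\label{polyker}
\sup_x\mu^n(x)\le C_d\,n^{-d/2}\qquad\text{for every }d.
\end{equation}

\begin{lemma}\label{green}
Instability of recurrence implies instability of Green's function.
\end{lemma}

\begin{proof}
Let $S$ be $\nu$-recurrent and $\mu$-transient. The group is then transient.
Suppose that $C^{-1}G_\mu\le G_\nu\le CG_\mu$. For a finite set $A$, let $\eta$ be
its equilibrium measure for $\nu$. This measure is carried by $A$, and
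$G_\nu\eta(x)$ is the probability that the $\nu$-walk from $x$ visits $A$. Hence
$G_\mu\eta\le C$, and the strong Markov property gives
$G_\mu\eta(e)\le CF_\mu(A)$. Therefore $F_\nu(A)\le C^2F_\mu(A)$, and this extends
to infinite sets by monotonicity. Applying it to the part of $S$ outside a large
ball gives a contradiction. So one of $G_\mu/G_\nu$ and $G_\nu/G_\mu$ has infimum
zero.
\end{proof}

\begin{lemma}\label{crit}
Either of the following conditions implies that some set is $\nu$-recurrent and
$\mu$-transient.
\begin{itemize}
\item[(a)] There are sets $A_k$ with $F_\mu(A_k)\to0$ and
$\inf_kF_\nu(A_k)>0$.
\item[(b)] The measure $\nu$ is Liouville, and for every $R$ there are sets
$E_j$, eventually disjoint from any given finite set, with
$\liminf_jF_\nu(E_j)>R\limsup_jF_\mu(E_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may take the $A_k$ finite, with $F_\nu(A_k)>\delta>0$. The $\mu$-walk is
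transient, since it can miss a non-empty set. The Markov property gives
$F_\mu(yA_k)\le F_\mu(A_k)/F_\mu(\{y^{-1}\})$, so $F_\mu(KA_k)\to0$ for every
finite $K$. Put $n_1=0$. Given $n_j$, let $K_j=\supp\nu^{n_j}$ and choose $k_j$
with $F_\mu(K_jA_{k_j})\le2^{-j}$. Then choose $n_{j+1}>n_j$ so that the
$\nu$-walk visits $A_{k_j}$ before time $n_{j+1}-n_j$ with probability at least
$\delta$. The events
$$
\{Y_{n_j}^{-1}Y_n\in A_{k_j}\text{ for some }n_j\le n<n_{j+1}\}
$$
are independent. By the two Borel--Cantelli lemmas, $\bigcup_jK_jA_{k_j}$ is
$\nu$-recurrent and $\mu$-transient.

(b) Fix $R$. Passing to a subsequence, assume that $F_\nu(E_j)\to\delta>0$ and
$F_\mu(E_j)\le\delta/R$. The probability that the $\nu$-walk from $y$ visits $E_j$
is harmonic in $y$ off $E_j$. Its pointwise limits are bounded harmonic
functions, so it tends to $\delta$ for every $y$. We can therefore choose
successively indices $j_i$ and times $0=n_1<n_2<\cdots$ so that, from every point
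of $\supp\nu^{n_i}$, the walk visits $E_{j_i}$ within $n_{i+1}-n_i$ steps with
probability at least $\delta/2$. The union $A$ of the first $\lceil1/\delta\rceil$
of these sets has $F_\nu(A)\ge1-e^{-1/2}$ and $F_\mu(A)\le2/R$. Now let
$R\to\infty$ and use (a).
\end{proof}

Next we recall some facts from \cite[Sections 1 and 2]{EO}. A cocycle for an
orthogonal representation $\pi$ on a real Hilbert space is a map $b$ with
$b(xy)=b(x)+\pi(x)b(y)$. Coboundaries are the cocycles $x\mapsto\pi(x)v-v$. The
cocycles form a Hilbert space with norm $\|b\|_\mu^2=\sum_s\mu(s)\|b(s)\|^2$. The
orthogonal complement of the coboundaries consists of the $\mu$-harmonic
cocycles, those with $\sum_s\mu(s)b(s)=0$. Let $\sigma_\mu(b)$ be the distance from
$b$ to the coboundaries in this norm. By a theorem of Mok, Korevaar--Schoen and
Shalom \cite{Sha}, a group without property (T) has a non-zero $\mu$-harmonic
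cocycle for each admissible $\mu$. After projecting to a subrepresentation, we
may assume that one of the following holds:
\begin{itemize}
\item[(W)] $\pi$ has no non-zero finite-dimensional subrepresentation;
\item[(F)] $\pi$ has finite dimension $d$.
\end{itemize}

\begin{lemma}\label{cocycle}
Let $b$ be a cocycle and $\sigma=\sigma_\mu(b)$. In case (W),
$\|b(X_n)\|^2/n\to\sigma^2$ in probability, and if $b$ is $\mu$-harmonic then
$$
\frac1n\max_{k\le n}\bigl|\,\|b(X_k)\|^2-\sigma^2k\bigr|\to0
\quad\text{in probability.}
$$
In case (F), the process $b(X_{\lfloor nu\rfloor})/\sqrt n$ converges in law to a
Brownian motion whose covariance has trace $\sigma^2$, and almost surely
$$
\frac{\sigma^2}{d}\le\limsup_n\frac{\|b(X_n)\|^2}{2n\log\log n}\le\sigma^2 .
$$
\end{lemma}

\begin{proof}
Consider case (W). For harmonic $b$, Theorem A of \cite{EO} says that
$\|b(X_n)\|^2/n\to\sigma^2$ in $L^2$. Doob's inequality for the martingale
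$\|b(X_k)\|^2-\sigma^2k$ gives the uniform statement. A general cocycle differs
from its harmonic part by a cocycle $c$ with $\E\|c(X_n)\|^2=o(n)$
\cite[Lemma 2.2]{EO}.

In case (F), $b$ differs from its harmonic part by a coboundary, which is
bounded, so assume that $b$ is harmonic. Then $b(X_n)$ is a martingale with
bounded increments and conditional covariances $\pi(X_k)\Sigma\pi(X_k)^*$, where
$\Sigma=\sum_s\mu(s)b(s)\otimes b(s)$. Let $P$ be the $\mu$-average of conjugation
by $\pi(s)$, acting on symmetric matrices. Write $\Sigma=\Sigma_0+(1-P)\Sigma_1$
with $\Sigma_0$ invariant under conjugation by $\pi(\Gamma)$; its trace is
$\sigma^2$. The sum $\sum_{k<n}\pi(X_k)\,(1-P)\Sigma_1\,\pi(X_k)^*$ is a bounded term
plus a martingale with bounded increments. So the average of the first $n$
covariances tends to $\Sigma_0$ almost surely. Now apply the martingale
invariance principle \cite{HH}, and apply the martingale law of the iterated
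logarithm \cite{Sto} to each coordinate in an eigenbasis of $\Sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonliou}]
Since $\mu$ is not Liouville, $-\frac1n\log\mu^n(X_n)$ converges almost surely to
a constant $h>0$ \cite{Der,KV}. For admissible $\nu$, let $|x|_\nu$ be word length
with respect to $\supp\nu$, and let $q=|\supp\nu|$. A ball of radius $r$ has at
most $q^r$ points, so the Borel--Cantelli lemma gives
\begin{equation}\label{speed}
\liminf_n\frac{|X_n|_\nu}{n}\ge\theta:=\frac{h}{\log q}\qquad\text{almost surely.}
\end{equation}
On the other hand $|Y_n|_\nu\le n$. We will look for a measure $\nu$ with small
support whose walk moves very fast in some other sense.

\medskip\noindent\emph{Case (a).}
Let $b$ be a $\mu$-harmonic cocycle of type (W) or (F) with $\|b\|_\mu=1$. We claim
that for every $n$ there is an admissible $\nu$ with
\begin{equation}\label{sparse}
q=O(n^2),\qquad\sigma_\nu(b)^2\ge n/4 .
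\end{equation}
Let $\kappa$ be the smallest positive value of $\mu$, and let
$k=\lceil2n^2/\kappa\rceil$. Sample $g_1,\dots,g_k$ independently from $\mu^n$, and
put
$$
\nu=\frac12\mu+\frac1{4k}\sum_{i=1}^k\bigl(\delta_{g_i}+\delta_{g_i^{-1}}\bigr).
$$
On the space of coboundaries, with the norm $\|\cdot\|_\mu$, define linear
functionals $\Lambda_i(c)=\langle b(g_i),c(g_i)\rangle$ and
$\Lambda=\frac1k\sum_i\Lambda_i$. We have
$\|c(g_i)\|\le n\kappa^{-1/2}\|c\|_\mu$ and $\E\|b(g_i)\|^2=n$, so
$\E\|\Lambda_i\|^2\le n^3/\kappa$. Since $b$ is also $\mu^n$-harmonic,
$\E\Lambda_i=0$. The $\Lambda_i$ are independent vectors in a Hilbert space, and
therefore
$$
\E\|\Lambda\|^2\le\frac{n^3}{\kappa k}\le\frac n2 .
$$
For every coboundary $c$, orthogonality of $b$ and $c$ gives
\begin{align*}
2\|b+c\|_\nu^2&=1+\|c\|_\mu^2+\frac1k\sum_i\|b(g_i)+c(g_i)\|^2\\
&\ge\|c\|_\mu^2+2\Lambda(c)+\frac1k\sum_i\|b(g_i)\|^2
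\ \ge\ \frac1k\sum_i\|b(g_i)\|^2-\|\Lambda\|^2 .
\end{align*}
The last expression does not involve $c$ and has mean at least $n/2$. So some
choice of the $g_i$ satisfies (\ref{sparse}).

Write $\sigma=\sigma_\nu(b)$, and put $d=1$ in case (W). By (\ref{sparse}) we can
fix $\nu$ with $\sigma^2\theta>10d$. In case (W), let
$$
A_t=\{x:\ |x|_\nu\le t,\ \|b(x)\|^2\ge\sigma^2t/2\}.
$$
By Lemma \ref{cocycle}, $\P(Y_t\in A_t)\to1$. With probability tending to one, the
$\mu$-walk satisfies $\|b(X_j)\|^2\le4t/\theta<\sigma^2t/2$ for all
$j\le2t/\theta$, by the same lemma, and $|X_j|_\nu>t$ for all later $j$, by
(\ref{speed}). Thus $F_\mu(A_t)\to0$, and Lemma \ref{crit}(a) applies.

In case (F), let $\varphi(r)=r\log\log(r+3)$ and
$$
S=\{x:\ \|b(x)\|^2\ge d^{-1}\sigma^2\varphi(|x|_\nu)\}.
$$
The lower bound in Lemma \ref{cocycle} and the inequality $|Y_j|_\nu\le j$ show
that $S$ is $\nu$-recurrent. For all large $j$ we have
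$\|b(X_j)\|^2\le3\varphi(j)$, while (\ref{speed}) gives
$d^{-1}\sigma^2\varphi(|X_j|_\nu)\ge10\varphi(j)$. So $S$ is $\mu$-transient.

\medskip\noindent\emph{Cases (b) and (c).}
It is enough to find a Lipschitz function $\psi:\Gamma\to\R$ and admissible
measures $\nu_K$, with supports of bounded size, such that
\begin{equation}\label{drift}
\sum_s\nu_K(s)\psi(xs)-\psi(x)\ge c_K\quad\text{for all }x,\qquad c_K\to\infty .
\end{equation}
Indeed, for $\nu=\nu_K$ the martingale law of large numbers gives
$\liminf\psi(Y_n)/n\ge c_K$. The set $\{x:\psi(x)\ge\frac12c_K|x|_\nu\}$ is then
$\nu$-recurrent. Since $\psi(X_n)=O(n)$ with a constant independent of $K$, this
set is $\mu$-transient for large $K$ by (\ref{speed}).

In case (c), let $\psi(x)$ be the distance from a basepoint $o$ to $xo$. Choose
independent loxodromic elements $f_1,f_2$ that are conjugate. The four points
$f_i^{\pm K}o$ lie at distance $\psi(f_1^K)+O(1)$ from $o$, and their mutual Gromov
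products at $o$ are bounded. By hyperbolicity, at least three of them have
bounded Gromov product with any given point $x^{-1}o$. So three of the four
increments $\psi(xf_i^{\pm K})-\psi(x)$ are at least $\psi(f_1^K)-O(1)$, and the
other is at least $-\psi(f_1^K)-O(1)$. Let $\nu_K$ be the average of $\mu$ and the
uniform measure on these four elements.

In case (b), let $\mathbf G$ be the identity component of the Zariski closure of
$\Gamma$. The subgroup $M=\Gamma\cap\mathbf G$ is normal, with coset
representatives $\gamma_1,\dots,\gamma_I$. Since $\mathbf G$ is not solvable, it has
an absolutely irreducible representation $\rho$ of dimension at least two and
determinant one. The group $\rho(M)$ is infinite and has entries in a finitely
generated field. If all its eigenvalues were roots of unity, it would have
finitely many traces and would be finite by Burnside's theorem. So some
$\rho(g)$ has an eigenvalue of infinite order. By \cite[Lemma 4.1]{Tits}, we may
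work over a local field in which this eigenvalue has absolute value different
from one. Then $\log\|\rho(g^{\pm K})\|\ge c_1K$ for some $c_1>0$.

Put $\rho_i(f)=\rho(\gamma_if\gamma_i^{-1})$. Let $V$ be the space of functions on
$M$ spanned by the matrix coefficients of all the $\rho_i$, and let $D=\dim V$.
Since $M$ is Zariski dense in an irreducible variety, a product of non-zero
elements of $V$ is non-zero. Hence for any $J$ we can choose $f_1,\dots,f_J\in M$
inductively so that any $D$ of them give independent evaluation functionals on
$V$. For non-zero matrices $y,z$, the function $f\mapsto y\rho_i(f)z$ is non-zero
by irreducibility, so it vanishes at fewer than $D$ of the $f_j$. By compactness
there is $c_2>0$ such that, for all $y$, $z$ and $i$,
\begin{equation}\label{generic}
\|y\rho_i(f_j)z\|\ge c_2\|y\|\,\|z\|\quad\text{for all but at most $D$ values of }j.
\end{equation}

Define $\psi(m\gamma_i)=\log\|\rho(m)\|$ for $m\in M$. Let $\nu_K$ be the average of
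$\mu$ and the uniform measure on the list of the $2IJ$ elements $f_jwf_j^{-1}$,
where $w=\gamma_l^{-1}g^{\pm K}\gamma_l$. From $m\gamma_i$, such a step multiplies
$\rho(m)$ on the right by $\rho_i(f_j)\rho_i(w)\rho_i(f_j)^{-1}$. When
(\ref{generic}) holds with $y=\rho(m)$ and $z=\rho_i(w)$, the increment of $\psi$ is
at least $\log\|\rho_i(w)\|-O_J(1)$. Here $\log\|\rho_i(w)\|$ is non-negative, and it
is at least $c_1K$ when $l=i$. In every case the increment is at least
$-C_1K-O_J(1)$, with $C_1$ independent of $J$. So the mean increment under $\nu_K$
is at least
$$
\frac K2\left[\Bigl(1-\frac DJ\Bigr)\frac{c_1}{I}-\frac{C_1D}{J}\right]-O_J(1).
$$
Fixing $J$ large gives (\ref{drift}).
\end{proof}

For Theorem \ref{solv} we isolate the structure that makes the lamplighter
argument of \cite{BR} work. Let $M$ be a group with a finite symmetric generating
set $U$ and a homomorphism $\chi:M\to\R$. The \emph{height} of a word in $U$ is the
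maximum of $\chi$ over its prefixes, including the empty one. A word $w$ is a
\emph{record} if its height is $\chi(w)$. In the lamplighter group, $\chi$ is the
position of the lamplighter, and the function $\log\|\cdot\|$ below is essentially
the position of the rightmost lit lamp.

\begin{proposition}\label{frontier}
Let $M$ be a subgroup of finite index in $\Gamma$, let $\chi:M\to\R$ be a non-zero
homomorphism, and let $N\subset\ker\chi$ be normal in $M$. Suppose that for every
sufficiently large finite symmetric generating set $U$ of $M$ there are a
function $\|\cdot\|:N\to[0,\infty)$, an element $\tau\in N$ and a constant $C\ge1$
such that
\begin{itemize}
\item[(i)] $\|x^{-1}\|=\|x\|$ and $\|xy\|\le\|x\|+\|y\|$;
\item[(ii)] $\|x\|\le CLe^H$ whenever $x\in N$ is given by a word of length at most
$L$ and height at most $H$, where $L\ge1$;
\item[(iii)] $C^{-1}e^{\chi(w)}\le\|w\tau w^{-1}\|\le Ce^{\chi(w)}$ for every record $w$.
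\end{itemize}
Then for every admissible $\mu$ there are an admissible $\nu$ and a set that is
$\nu$-recurrent and $\mu$-transient.
\end{proposition}

\begin{proof}
Choose right coset representatives $\gamma_1=e,\gamma_2,\dots,\gamma_I$, and write
$x=\bar x\gamma_i$ with $\bar x\in M$. A step $s$ from the coset $M\gamma_i$
multiplies $\bar x$ on the right by an element $u(i,s)\in M$. Take $U$ to contain
all the $u(i,s)$ with $s\in\supp\mu$, and an element $t$ with $a=\chi(t)>0$. Let
$B=\max_U\chi$.

Choose $\ell$ so that each $\gamma_i^{-1}\tau\gamma_i$ is a product of exactly $\ell$
steps from $\supp\mu$, and fix such a sequence of steps for each $i$. Choose
$p\in(0,1/2)$ so that these sequences, and the sequence of $\ell$ steps equal to
$e$, each have probability at least $p$. Finally fix $D>(\ell+1)B$ with
$e^D>1+4C^2e^B$.

Suppose that $w_j$ are records with $jD\le\chi(w_j)\le jD+B$, for $j$ in a finite
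set of positive integers. For a vector $\omega$ of zeros and ones, let
$$
\tau^\omega=\prod_j(w_j\tau w_j^{-1})^{\omega_j},
$$
the product being taken in increasing order. If $j$ is the largest index at which
$\omega$ and $\omega'$ differ, then (i) and (iii) give
\begin{equation}\label{sep}
\|\tau^{\omega'}(\tau^\omega)^{-1}\|\ge C^{-1}e^{jD}-2C\sum_{i<j}e^{iD+B}
\ge\frac{e^{jD}}{2C}.
\end{equation}
This exceeds $\|e\|$, which is at most $C$. Taking $w_1,\dots,w_k$ to be powers of
$t$, we get $2^k$ distinct elements of length $O(k)$. So $\Gamma$ has exponential
growth.

Let $K$ be a large integer, to be chosen shortly, and put
$$
\nu=\tfrac12\mu+\tfrac14\bigl(\delta_{t^K}+\delta_{t^{-K}}\bigr).
$$
For a positive integer $r$, set $L=20^r$ and $m=(K-1)r$, and define
$$
A_r=\{yt^m:\ y\text{ is a record of length at most }L\}.
$$
We check the hypothesis of Lemma \ref{crit}(a) for these sets, with $r$ large.

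First we show that $F_\mu(A_r)\to0$. Let $T_j$ be the first time that
$\chi(\bar X_n)\ge jD$, for $j\ge1$, and call the next $\ell$ steps the $j$th window.
This window ends before $T_{j+1}$. We generate it as follows, when $X_{T_j}$ is in
$M\gamma_i$. With probability $2p$ the window is declared active. In that case an
independent fair bit $\omega_j$ selects the constant sequence if $\omega_j=0$, and
the sequence with product $\gamma_i^{-1}\tau\gamma_i$ if $\omega_j=1$. Otherwise the
window is sampled from the remaining part of its distribution. The coset and the
value of $\chi$ at the end of the window do not depend on $\omega_j$, and hence
neither do the later times $T_{j'}$.

Let $k$ be the largest integer with
\begin{equation}\label{kdef}
(k+1)D<ma-\log(4C^2L).
\end{equation}
Fix $n$ and $J$, and consider the event that $X_n\in A_r$ and
$JD\le\chi(X_n)<(J+1)D$. This event forces $k<J\le n$, since $\chi\ge ma$ on $A_r$.
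It also forces the windows $J-k,\dots,J-1$ to be complete by time $n$. Condition on
everything except the bits $\omega$ of the active windows among these $k$. If the
event is still possible, then $X_n(\omega)=\tau^\omega X_n(0)$, where $w_j$ is the
record $\bar X_{T_j}$ of the trajectory with $\omega=0$.

Suppose that the event occurs for both $\omega$ and $\omega'$, with endpoints $yt^m$
and $y't^m$. Then $\tau^{\omega'}(\tau^\omega)^{-1}=y'y^{-1}$ lies in $N$, so
$\chi(y)=\chi(y')<(J+1)D-ma$. The word $y'y^{-1}$ has length at most $2L$ and height
$\chi(y)$. By (ii) and (\ref{kdef}),
$$
\|\tau^{\omega'}(\tau^\omega)^{-1}\|\le2CLe^{(J+1)D-ma}<\frac{e^{(J-k)D}}{2C},
$$
and (\ref{sep}) shows that $\omega=\omega'$. Thus the conditional probability of the
event is at most $2^{-v}$, where $v$ is the number of active windows among the $k$.
Averaging, and summing over $J$, gives
$$
\mu^n(A_r)\le n(1-p)^k .
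$$
We use this bound for $n\le21^{4r}$. Since $k\ge((K-1)a-\log20)r/D-O(1)$, and $a$,
$D$ and $p$ do not depend on $K$, we can fix $K$ so that the sum over these $n$
tends to zero. For large $r$ the set $A_r$ has at most $\exp(21^r)$ points, so the
sum over $n>21^{4r}$ tends to zero by (\ref{expker}).

Now consider the $\nu$-walk, and let $\eta_n=\chi(\bar Y_n)$. The cosets visited
form a finite irreducible Markov chain, reversible for the uniform measure.
Reversing a step changes the sign of the increment of $\eta$, so the increments
have stationary mean zero. They are not a coboundary, because $\chi$ is unbounded.
By the central limit theorem for finite Markov chains, there is $\delta>0$ with
$\P(\eta_{H^2}\ge H)\ge2\delta$ for all large integers $H$.

Write each $u(i,s)$, for $s\in\supp\nu$, as a word in $U$ of length at most $K_1$.
Choose $\ell'$ and $p'>0$ with $\nu^{\ell'}(\gamma_i^{-1})\ge p'$ for all $i$. Let
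$\Delta=\lceil(\ell'+r+1)K_1B\rceil$, and let $S_j$ be the first time that
$\eta_n\ge j\Delta$. Say that trial $j$ succeeds if the $\ell'$ steps after $S_j$
lead to $\bar Y_{S_j}$ and the following $r$ steps all equal $t^K$. Given the past,
this has probability at least $p'4^{-r}$, and it is decided before $S_{j+1}$.
Choose $J=O(4^r)$ with $(1-p'4^{-r})^J\le\delta$, and put $H=J\Delta$. With
probability at least $\delta$, some trial $j$ with $S_j\le H^2$ succeeds. The walk
then visits $yt^m$, where $y=\bar Y_{S_j}t^r$. The trajectory supplies a word for
$\bar Y_{S_j}$ of height at most $\eta_{S_j}+K_1B$, so $y$ is a record once
$ra\ge K_1B$. Its length is at most $K_1H^2+r=O(r^216^r)$, which is less than $L$
for large $r$. Hence $F_\nu(A_r)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solv}]
We verify the hypothesis of Proposition \ref{frontier}.

Suppose first that $Q$ is not virtually nilpotent. By Groves' theorem
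\cite[Theorem 1.6 and Section 4]{Bre}, a finitely generated solvable group that is
not virtually nilpotent has a finite index subgroup with a homomorphism to the
affine group of a field whose image is not virtually nilpotent. So a finite index
subgroup $M$ of $\Gamma$ has such an action $z\mapsto\alpha(x)z+\beta(x)$, over a
finitely generated field. The group $\alpha(M)$ is infinite, so
\cite[Lemma 4.1]{Tits} provides an absolute value for which $\chi=\log|\alpha|$ is
non-zero. Let $N=\ker\alpha$ and $\|x\|=|\beta(x)|$. The image of $M$ is not abelian,
so some $\tau\in N$ has $\beta(\tau)\ne0$. Properties (i)--(iii) follow from
$$
\beta(u_1\cdots u_L)=\sum_j\alpha(u_1\cdots u_{j-1})\beta(u_j),\qquad
\beta(w\tau w^{-1})=\alpha(w)\beta(\tau).
$$

Otherwise $\Gamma$ has a normal subgroup $N$ that is not finitely generated, with
$\Gamma/N$ virtually nilpotent. Choose such an $N$ for which the Hirsch length of
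$\Gamma/N$ is minimal. Let $\Gamma_0\supset N$ be a normal subgroup of finite index
such that $\Gamma_0/N$ is torsion-free nilpotent, of class $c\ge1$. Let $M$ be the
preimage of the last non-trivial term of its lower central series. Then $M$ is
normal in $\Gamma$, and it is finitely generated by minimality. The quotient $M/N$
is free abelian and central in $\Gamma_0/N$.

The theorem of Bieri, Neumann and Strebel \cite[Theorem B1]{BNS}, in its Cayley
graph form \cite{Str}, now applies. Because $M/N$ is abelian and $N$ is not
finitely generated, there is a non-zero homomorphism $\chi:M\to\R$, vanishing on
$N$, such that $\{\chi\le0\}$ is disconnected in the Cayley graph of $M$ for every
finite generating set.

Let $U$ contain lifts of a basis of $M/N$, and fix $t\in U$ with $a=\chi(t)>0$. For
$H\ge0$, let $N_H$ be the set of elements of $N$ given by words of height at most
$H$. These are subgroups that increase to $N$. If $w$ is a word of height $H_w$, then
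\begin{equation}\label{conj}
wN_Hw^{-1}\subset N_{\max(H_w,\,H+\chi(w))}.
\end{equation}
Applying this to $t$ and $t^{-1}$ gives $tN_Ht^{-1}=N_{H+a}$. We claim that
\begin{equation}\label{strict}
N_{H+a}\ne N_H\quad\text{for all }H\ge0 .
\end{equation}
If equality held, then $t$ would normalize $N_H$. This would give $N_H=N$, and
conjugating by a power of $t^{-1}$ would give $N_0=N$. Now every $x\in M$ is an
element of $N$ times a word in the lifted basis and its inverses, and we can put
the letters with $\chi<0$ first. If $\chi(x)\le0$, this expresses $x$ by a word of
height zero. So $\{\chi\le0\}$ would be connected, which proves the claim.

Next we show that $c=1$, so that $M$ has finite index. Suppose that $c\ge2$. The
$c$-fold commutator is multilinear modulo $N$, and its values generate $M/N$. So
there are $x_1,\dots,x_c\in\Gamma_0$ such that $z_n=[x_1^n,\dots,x_c^n]$ satisfies
$\chi(z_n)=n^c\chi(z_1)>0$. Conjugation by $x_i^{\pm1}$ is an automorphism of $M$
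preserving $N$ and $\chi$. It therefore maps $N_H$ into $N_{H+O(1)}$, uniformly in
$H$. Since $z_n$ has length $O(n)$ in the $x_i$, we get
$z_nN_Hz_n^{-1}\subset N_{H+C'n}$ for a constant $C'$. For fixed $n$ and large $H$,
(\ref{conj}) gives $z_n^{-1}N_{H+\chi(z_n)}z_n\subset N_H$. Hence
$N_{H+\chi(z_n)}\subset N_{H+C'n}$, which contradicts (\ref{strict}) when $n$ is large.

Finally, put $\log\|x\|=\inf\{H\ge0:x\in N_H\}$, and choose $\tau\in N\setminus N_0$.
Properties (i) and (ii) are immediate, and the upper bound in (iii) follows from
(\ref{conj}). If $w$ is a record, then the word $w^{-1}$ has height zero. So
$w\tau w^{-1}\in N_{\chi(w)}$ would imply $\tau\in N_0$ by (\ref{conj}). This gives the
lower bound in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An elementary amenable or linear group of subexponential growth is virtually
nilpotent \cite{Chou,Tits}, and so admits neither instability. By Lemma
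\ref{green}, it remains to prove instability of recurrence, for a given $\mu$,
when $\Gamma$ is not virtually nilpotent. A linear group is either virtually
solvable or contains a free group \cite{Tits}, so it is covered by Theorem
\ref{solv} or Theorem \ref{nonliou}(b).

Say that a finitely generated group has property $(*)$ if every normal subgroup
with virtually solvable quotient is finitely generated. Theorem \ref{solv} covers
the groups without $(*)$, and also the virtually solvable ones. So it suffices to
show that an elementary amenable group $H$ with $(*)$ is virtually solvable. Note
that $(*)$ passes to quotients. It also forces every virtually solvable quotient
to be virtually polycyclic, as one sees from the derived series of a normal
solvable subgroup of finite index.

We use transfinite induction along Chou's hierarchy \cite{Chou}, in which
elementary amenable groups are built from finite and abelian groups by extensions
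and directed unions. Directed unions give nothing new, since $H$ is finitely
generated. So let $K$ be normal in $H$, with $K$ and $H/K$ of lower class. By
induction $H/K$ is virtually solvable, and hence $K$ is finitely generated. It is
enough to show that $K$ has $(*)$, because an extension of virtually solvable
groups is virtually solvable.

Let $K_1$ be normal in $K$, with $K/K_1$ virtually solvable. Some characteristic
subgroup of finite index in $K$ has a term $K_2$ of its derived series inside
$K_1$. Then $K_2$ is normal in $H$, and $H/K_2$ is virtually solvable. By $(*)$,
$K_2$ is finitely generated and $H/K_2$ is virtually polycyclic. Therefore $K_1$ is
finitely generated.
\end{proof}

The last proof rests on the following fact. On any group of super-polynomial
growth there are large sets whose last exit times have exponential tails in the
scaling limit. On $\Z^d$ the corresponding tails are polynomial.

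\begin{lemma}\label{exit}
Let $\xi_s$ be the rate one continuous time walk of an admissible measure on a
group that is not virtually nilpotent. There are finite sets $\Omega_j\ni e$ and
numbers $W_j\to\infty$ with the following property. If
$T_j=\sup\{s:\xi_s\in\Omega_j\}$, then $T_j/W_j$ converges in law to a random
variable $T$ with $\P(T>0)>0$ and with all moments finite.
\end{lemma}

\begin{proof}
Let $G$ be Green's function. By (\ref{polyker}) it tends to zero at infinity, so
the sets $V_R=\{x:G(e,x)\ge e^{-R}\}$ are finite. Put
$$
W(R)=\max_y\sum_{x\in V_R}G(y,x).
$$
The maximum is attained in $V_R$, and $W(R)\to\infty$. Clearly $|V_R|\le e^RW(R)$.
On the other hand, (\ref{polyker}) gives
$$
W(R)\le1+\sum_{n\ge1}\min\bigl(1,C_d\,n^{-d/2}|V_R|\bigr)\le C_d'|V_R|^{2/d}
$$
for every $d>2$. Hence $W(R)=O(e^{2R/(d-2)})$ for every such $d$. It follows that
for each $j$ there is $R_j\ge j$ with $W(R_j+j)\le2W(R_j)$. Let $W_j=W(R_j)$, let
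$y_j\in V_{R_j}$ attain the maximum, and put $\Omega_j=y_j^{-1}V_{R_j}$. Then $T_j$ is
distributed as the last exit time from $V_{R_j}$ of the walk started at $y_j$.

The total time that this walk spends in $V_{R_j}$ has mean $W_j$. By the Markov
property its second moment is at most $2W_j^2$. The Paley--Zygmund inequality gives
$\P(T_j\ge W_j/2)\ge1/8$.

From any starting point, the walk leaves $V_{R_j+j}$ by time $4W_j$ with probability
at least $1/2$. Once outside that set, it returns to $V_{R_j}$ with probability at
most $e^{-j}$, because $G(\cdot,e)$ is superharmonic. Thus
$$
\P(T_j>4kW_j)\le2^{-k}+e^{-j}\qquad\text{for all }k\ge1 .
$$
So $T_j/W_j$ is tight, and any convergent subsequence has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We may assume that $\Gamma_1$ is not virtually nilpotent, and by Lemma \ref{green}
we need only prove instability of recurrence. Let $\mu_i$ be admissible on
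$\Gamma_i$, and regard it as a measure on $\Gamma=\Gamma_1\times\Gamma_2$. Put
$$
\mu=\tfrac12(\mu_1+\mu_2),\qquad\nu=\tfrac13(\mu_1+2\mu_2).
$$
Let $\xi_s$ and $\zeta_s$ be independent rate one walks for $\mu_1$ and $\mu_2$. The
$\mu$-walk is a time change of $(\xi_s,\zeta_s)$, and the $\nu$-walk is a time change
of $(\xi_s,\zeta_{2s})$.

If $\Gamma$ has property (T), then both factors are non-amenable, so $\xi$ and $\zeta$
have positive speeds $v_1$ and $v_2$. The set $\{(x,y):|y|/v_2\ge\frac32|x|/v_1\}$ is
then $\nu$-recurrent and $\mu$-transient. If $\Gamma$ does not have (T) and $\nu$ is
not Liouville, Theorem \ref{nonliou}(a) applies. So assume that $\nu$ is Liouville.
Then $\Gamma_2$ is infinite and amenable, and it has a $\mu_2$-harmonic cocycle $b$ of
type (W) or (F) with $\|b\|_{\mu_2}=1$.

By Lemma \ref{cocycle}, as $W\to\infty$ the process $\|b(\zeta_{uW})\|/\sqrt W$
converges in law, locally uniformly in $u$, to a process $Z_u$. This limit is either
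$\sqrt u$ or the norm of a non-zero Brownian motion. Let $Z^*=\max_{u\le1}Z_u$. In both
cases $Z$ has Brownian scaling, and Doob's inequality gives
$\E(Z^*)^p\le4\E Z_1^p<\infty$ for $p\ge2$.

Take $\Omega_j$, $W_j$, $T_j$ and $T$ from Lemma \ref{exit}, with $T$ independent of
$Z$. For $\lambda>0$, let
$$
E_j=\Omega_j\times\{y:\|b(y)\|\ge\lambda\sqrt{W_j}\}.
$$
These sets eventually avoid every finite set. The $\mu$-walk can visit $E_j$ only if
$\|b(\zeta_s)\|\ge\lambda\sqrt{W_j}$ for some $s\le T_j$. The $\nu$-walk almost surely
visits $E_j$, just before time $T_j$, if $\|b(\zeta_{2T_j})\|\ge\lambda\sqrt{W_j}$. Since
$T_j$ is independent of $\zeta$,
$$
\limsup_jF_\mu(E_j)\le\P(\sqrt T\,Z^*\ge\lambda),\qquad
\liminf_jF_\nu(E_j)\ge\P(\sqrt{2T}\,Z_1>\lambda).
$$
Suppose that for some $R$ we had
$\P(\sqrt{2T}\,Z_1>\lambda)\le R\,\P(\sqrt T\,Z^*\ge\lambda)$ for all $\lambda>0$.
Integrating against $p\lambda^{p-1}\,d\lambda$ would give
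$$
2^{p/2}\,\E T^{p/2}\,\E Z_1^p\le4R\,\E T^{p/2}\,\E Z_1^p
$$
for all $p\ge2$. This is false for large $p$, because these moments are positive and
finite. So for every $R$, some $\lambda$ gives sets as in Lemma \ref{crit}(b).
\end{proof}

\section{Further questions and remarks}

\begin{itemize}

\item
The statement one would like is that every finitely generated group which is not
virtually nilpotent admits both instabilities. We have not proved this, even for
exponential growth. By Theorem \ref{nonliou}(a), a counterexample must either have
property (T), or have the Liouville property for every admissible measure. As
observed in \cite{BR}, instability of recurrence lifts from quotients. So no
quotient of a counterexample can be one of the groups shown to be unstable here.
\medskip

\item
For Green's function the Kazhdan case can be narrowed further. Suppose that
$\Gamma$ is non-amenable and that $g$ generates an undistorted infinite cyclic
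subgroup. The spectral gap gives $G_\mu(e,g^n)\le Ce^{-cn}$, whereas
$\nu=\frac12\mu+\frac14(\delta_{g^K}+\delta_{g^{-K}})$ has $G_\nu(e,g^{Kn})\ge4^{-n}$. So
an infinite Kazhdan group with stable Green's function has no such element. Is
there a substitute for the sampling argument in (\ref{sparse}) on groups without
harmonic cocycles?
\medskip

\item
The most natural Liouville group that we cannot treat is the first Grigorchuk
group itself. It has a finite index subgroup that is a direct product, and that
subgroup is unstable by Theorem \ref{product}. However, the whole group permutes
the factors, so we cannot speed up one of them alone. Do the two instabilities
pass from a finite index subgroup to the whole group? A related question about
Green's function on this group, whether it carries a non-constant positive
harmonic function, is raised in \cite{AK}.
\medskip

\item
In the Liouville case of Theorem \ref{product}, the factor $2$ in the definition of
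$\nu$ can be replaced by any number greater than $1$. The two measures can
therefore have the same support and be arbitrarily close. The proofs of Theorems
\ref{solv} and \ref{nonliou} instead use long jumps. On which groups does an
arbitrarily small change of weights suffice?

\end{itemize}

\end{document}
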